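\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The automorphisms of the octonionic $E_7$ lattices and the class number of the octonions over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The octonionic root system of $E_7$ spans the imaginary part of a maximal order of the rational octonions, and its automorphism group is $G_2(2)$. Over a totally real field there are many such orders, with different groups. We determine in closed form the weighted number of their automorphisms with any given rational characteristic polynomial, assuming only mild conditions at the primes $2$, $3$ and $7$. This gives an exact class number formula for the definite octonions. It holds for every real quadratic field of discriminant $D>24$ and for infinitely many fields of each higher degree. Over the rationals it returns the group $G_2(2)$ together with the eigenvalues of its $12096$ elements. Over real quadratic fields the number of classes grows like $D^7$, the number with a nontrivial automorphism grows like $D^4$, and almost all of the latter have a group of order $3$.
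\end{abstract}
\maketitle

\section{Introduction}

The maximal orders of an octonion algebra play the role of its rings of integers. Over $\Q$ the definite octonions have one such order up to isomorphism. Its $240$ units are the roots of $E_8$, and the $126$ imaginary units are those of $E_7$ \cite{Cox,BS}. Koca, Ko\c{c} and Koca \cite{KKK} obtained its automorphism group $G_2(2)$ by doubling quaternionic root systems and counting the quaternion subalgebras. Here we carry the count of automorphisms from this one order to all the maximal orders over a totally real field.

Let $K$ be totally real of degree $n$, with ring of integers $R$, and let $C$ be the algebra of Cayley octonions over $K$. The imaginary part of every maximal order $M$ of $C$ is a lattice in the genus of $E_7\otimes R$. The groups $\Aut M$ are finite, and so is the number $h(K)$ of isomorphism classes of maximal orders.

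The mass $\sum_M1/|\Aut M|$ is known \cite{GrZ,Mot}. Cohen, Nebe and Plesken \cite{CNP} studied the orders preserved by the irreducible finite subgroups of $G_2$, and Kirschmer \cite{Kir} classified the genera with one class. Over $\Q$, Gan and Gross \cite{GG} counted the quadratic subrings, and Gross and Pollack \cite{GP} found the stable orbital integrals of the torsion elements by solving for them in the trace formula. The counts of modular forms in \cite{CR} are also over $\Q$ and rest on the group $G_2(2)$. The mass alone does not determine $h(K)$. For the quaternions the missing terms were supplied by Eichler \cite{Eich}; see \cite{LXY} for the unit groups over real quadratic fields and \cite{HI} for classical groups of higher rank. We follow the same plan of summing over the torsion classes. We know of no earlier formula for $h(K)$ in an infinite family of fields.

We use two conditions on the field.

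(A) Every prime of $K$ above $2$, $3$ or $7$ has ramification index at most $2$, and $\sqrt2,\sqrt3\notin K$.

(B) $\sqrt6,\sqrt{21}\notin K$, and $[K(\zeta_p):K]$ does not divide $6$ when $p=5$ or $p$ is a prime greater than $7$.

Under (A) we compute the masses of $14$ types of automorphisms, and under (A) and (B) we prove that their sum is $h(K)$. Both conditions hold for all real quadratic fields except those of discriminant $5,8,12,13,21,24$. They also hold in any degree if $2,3,7$ are unramified and $\Q$ is the only abelian subfield. For example, when $K$ is quadratic of discriminant $D>13$ prime to $42$, the result reads
\begin{eqnarray}
h(K)&=&\frac{z\,\zeta_K(-5)}{16}+\frac{z\,|L(-2,\chi_{-3D})|}{72}+\frac{A_1z^2}{16}+\frac{A_2zh_3}{48}+\frac{17zh_1}{16}\nonumber\\
&&+\frac{h_1h_2}{16}+\frac{A_3h_3^2}{144}+\frac{(A_3+2)h_1h_3}{96}+\frac{|L(0,\psi\chi_D)|^2}{28}. \label{quad}
\end{eqnarray}
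Here $z=\zeta_K(-1)$, $h_j$ is the class number of $\Q(\sqrt{-jD})$, $\chi_{D}$ and $\chi_{-3D}$ are the characters of $\Q(\sqrt D)$ and $\Q(\sqrt{-3D})$, and $\psi$ is a character of order $6$ modulo $7$. The triple $(A_1,A_2,A_3)$ is $(1217,104,20)$ for $D\equiv1$ and $(1277,116,8)$ for $D\equiv5\pmod 8$. All $L$-functions in this paper are primitive.

In section 2 we build every local maximal order by doubling a quaternionic order, and we find the automorphisms which preserve the doubling. Section 3 lists the $14$ types, states their masses and reduces them to local factors. These factors are derived in section 4, which is the main part of the work. In section 5 we obtain the class number and the consequences for the groups $\Aut M$. Section 6 summarizes the results and their limits.

\section{Maximal Octonionic Orders from Quaternionic Orders}

We write $t$ and $N$ for the trace and the norm, and $G=\Aut C$. In this section and in section 4 we work over the completion $F$ of $K$ at a finite place $v$. It has integers $\oo$, prime element $\pi$, valuation $\ord$ and a residue field with $q$ elements. The octonions split over $F$. Their maximal orders are the orders which are self-dual for $t(x\bar y)$, and $G(F)$ permutes them transitively \cite{BS}.

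Let $B$ be a quaternion subalgebra. We put $\epsilon=1$ if $B$ is split and $\epsilon=-1$ otherwise. Both signs occur, and $\epsilon$ determines $B$ up to $G(F)$ \cite{SV}. For any $\ell\perp B$ of nonzero norm, the octonions are $B\oplus B\ell$ with the product
\begin{equation}
(x+y\ell)(u+z\ell)=(xu+\ell^2\bar zy)+(zx+y\bar u)\ell . \label{CD}
\end{equation}
The stabilizer $H$ of $B$ is a form of $SO(4)$. It consists of the maps \cite{SV}
\begin{equation}
[a,b]:\ x+y\ell\ \to\ axa^{-1}+(bya^{-1})\ell ,\qquad N(a)=N(b)\neq0, \label{ab}
\end{equation}
where the pair is taken up to a common scalar. Thus $H(F)=B^1\rtimes(B^\times/F^\times)$, where $B^1$ is the group of elements of norm $1$.

We need some standard facts about an order $\Lambda$ of $B$ (\cite{Voi}, chapters 15 and 22--24). Its reduced discriminant $\pi^k\oo$ is generated by the numbers $t((xy-yx)z)$ with $x,y,z\in\Lambda$. The order is Gorenstein unless it equals $\oo+\pi\Lambda'$ for an order $\Lambda'$. The dual lattice of a Gorenstein order is $\Lambda^\sharp=\theta\Lambda=\Lambda\theta$, where $d=N(\theta)^{-1}$ has valuation $k$. Consequently
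\[
J=\theta^{-1}\Lambda=d\Lambda^\sharp
\]
is a two-sided ideal of $\Lambda$ which contains every $xy-yx$. For $k\geq1$ it lies in the radical. We put $V_\Lambda=B^1\cap(1+J)$.

We give $B$ the Haar measure with $\vol\Lambda=q^{-k}$. Dividing by the measure of $F$ or $F^2$, with $\vol\oo=1$, gives a \emph{fibre measure} on the level sets of $N$ or of $(t,N)$. On $B^1$ we take $(1-q^{-2})^{-1}$ times the fibre measure, so that $SL_2(\oo)$ has volume $1$. On $B^\times/F^\times$ we take the multiple of $dx/|N(x)|^2$ which gives $PGL_2(\oo)$ volume $1$, with the same constant for both algebras.

Suppose that $k\geq1$. Some $r\in\theta\,\mathrm{rad}\Lambda$ has unit trace, since otherwise $\mathrm{rad}\Lambda\subset\pi\Lambda$ and $k=0$. On each line $x+\oo r$ in $\Lambda^\sharp$, the function $t+dN$ is affine modulo $\pi$ with unit slope. Its values on $\Lambda^\sharp$ are therefore uniformly distributed in $\oo$. Since $N(1+dx)=1+d(t(x)+dN(x))$ and $\vol J=q^{-3k}$, we find
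\begin{equation}
N(1+J)=1+\pi^k\oo,\qquad 1/\vol V_\Lambda=q^{2k}-q^{2k-2}. \label{V}
\end{equation}

We now prove that \emph{an order $\Lambda$ equals $M\cap B$ for some maximal order $M$ if and only if it is Gorenstein, and that these $M$ are exactly}
\begin{equation}
M=\Lambda\oplus\Lambda\xi,\qquad \xi=\theta+\ell,\qquad \ell\perp B,\qquad N(\ell)=-N(\theta). \label{M}
\end{equation}
Doubling along an element which is not orthogonal to $B$ is the construction of Garibaldi and Petersson \cite{Pet}.

Let $\Lambda$ be Gorenstein. A suitable $\ell$ exists because $N(B)=F$. For $x,y,z\in\Lambda$, equation (\ref{CD}) gives
\begin{eqnarray*}
x(y\xi)&=&(xy-yx)\theta+(yx)\xi,\\
(y\xi)x&=&y\big(t(\theta x)-t(\theta)\bar x\big)+(y\bar x)\xi,\\
(y\xi)(z\xi)&=&-t(\theta)(zy-yz)\theta+\big((zy-yz)\theta+t(z\theta)y\big)\xi .
\end{eqnarray*}
So (\ref{M}) is an order. Its discriminant is $d^4N(\ell)^4$ up to a unit, hence it is self-dual and maximal.

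Conversely, let $M$ be maximal and $\Lambda=M\cap B$. If $\Lambda=\oo+\pi\Lambda'$, the image of $\pi\Lambda'$ in $M/\pi M$ is a 3-dimensional space with zero product. The split octonions contain no such space. Indeed, for $x\neq0$ with $x^2=0$, the imaginary $y$ with $xy=0$ form a 3-dimensional space on which the product does not vanish. Thus $\Lambda$ is Gorenstein. By self-duality $M$ projects onto $\Lambda^\sharp$, so it contains an element $\theta+\ell$ with $\ell\perp B$. For $k\geq1$ we have $N(\ell)\in-N(\theta)(1+\pi^k\oo)$. We may replace $\ell$ by $s\ell$ for any $s\in1+J$, and by (\ref{V}) we can achieve $N(\ell)=-N(\theta)$. For $k=0$ the lattice $M\cap B^\perp$ is self-dual of rank $4$ and represents the unit $-N(\theta)$. In both cases $M$ contains the order (\ref{M}) and is therefore equal to it.

The maps $[1,b]$ are transitive on the possible $\ell$. Hence the $H(F)$-orbits of maximal orders correspond to the conjugacy classes of Gorenstein orders of $B$. Applying (\ref{ab}) to $\xi$, we see that $[a,b]$ preserves (\ref{M}) exactly when
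\begin{equation}
a\Lambda a^{-1}=\Lambda,\qquad b\in V_\Lambda\,\varphi(a),\qquad\mbox{where }\ \varphi(a)=a\theta a^{-1}\theta^{-1}a. \label{stab}
\end{equation}
In particular $ba^{-1}\in\Lambda$. The inverse volume of this stabilizer is
\[
w(\Lambda)=1/(\vol V_\Lambda\cdot\vol\Aut\Lambda).
\]

Most of our calculations involve only the following orders \cite{Voi}. For $k=0$ there is $\Lambda_0=M_2(\oo)$, with $w=1$. Let $O_+=\oo\times\oo$, and let $O_-$ be the ring of integers of the unramified quadratic extension. For $k\geq1$ and $\eta=\pm1$ there is one order containing $O_\eta$, namely
\begin{equation}
\Lambda_k^\eta=O_\eta\oplus O_\eta\varpi,\qquad \varpi x=\bar x\varpi,\quad \varpi^2=\pi^k,\qquad 1/\vol\Aut\Lambda_k^\eta=\tfrac12q^{k-1}(q+\eta). \label{Lk}
\end{equation}
It has $\epsilon=\eta^k$ and $\theta=\varpi^{-1}$. Its normalizer is generated by $\varpi$, its units and the scalars. The only other orders with $k\leq2$ are $\Pi^\epsilon=\oo+\varpi\Lambda_1^\epsilon$. They have $k=2$ and the same normalizer as $\Lambda_1^\epsilon$, and for them
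\begin{equation}
J=\pi\{y\in\Lambda_1^\epsilon:\ t(y)\in\pi\oo\}. \label{JP}
\end{equation}
When $v|2$ this ideal is $\pi\Pi^\epsilon$.

\section{14 types of automorphisms and their masses}

An element $\gamma\in G(K)$ of finite order $m$ has eigenvalues $1,x^{\pm1},y^{\pm1},z^{\pm1}$ on the imaginary octonions, with $xyz=1$. The polynomial with the last six as its roots is the \emph{type} of $\gamma$. It determines the conjugacy class over $\mathbb{C}$.

We first show that under (A) and (B) the field $K_0\subset K\cap\Q(\zeta_m)$ generated by its coefficients is $\Q$. Every element of $\mathrm{Gal}(\Q(\zeta_m)/K_0)$ acts on $(x,y,z)$ as some element of the Weyl group does. This Galois group is therefore an abelian subquotient of the dihedral group of order $12$. By (B), only $2$, $3$ and $7$ can divide $m$. By (A), the inertia groups of $K_0/\Q$ have order at most $2$. They generate its Galois group, so $K_0$ is a compositum of real quadratic fields. If $7\nmid m$, these could only come from $\sqrt2,\sqrt3,\sqrt6$. If $7|m$, a Weyl element of order $3$ normalizes $\langle\gamma\rangle$. It fixes no involution of the torus, so $m$ is odd and only $\sqrt{21}$ remains. All four square roots are excluded, and $K_0=\Q$.

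For a rational type the same reasoning leaves $m=1,2,3,4,6,7,8,9,12$. The value $9$ would require a triple $(x,x^4,x^7)$, whose product is not $1$. Listing the triples for the other values gives the $14$ types of Table \ref{types}. There $\Phi_j$ is the cyclotomic polynomial, and $\omega$, $i$, $\sqrt{-2}$ stand for any quaternions with the polynomials $\Phi_3$, $\Phi_4$, $x^2+2$. The type $3a$ is Zorn's automorphism \cite{Zorn}, which is also used in \cite{KKK}. Every type occurs in $G(\Q)$.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|r|}\hline
$X$ & polynomial & element & $\Gamma_X$ & number in $G_2(2)$\\ \hline
$1$ & $\Phi_1^6$ & $1$ & & 1\\
$2$ & $\Phi_1^2\Phi_2^4$ & $[1,-1]$ & $\alpha^2$ & 315\\
$3a$ & $\Phi_3^3$ & $x\to\omega x\bar\omega$ & & 56\\
$3b$ & $\Phi_1^2\Phi_3^2$ & $[1,\omega]$ & $\alpha\lambda_3$ & 672\\
$4a$ & $\Phi_2^2\Phi_4^2$ & $[i,1]$ & $\alpha\lambda_4$ & 378\\
$4b$ & $\Phi_1^2\Phi_4^2$ & $[1,i]$ & $\alpha\lambda_4$ & 378\\
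$6a$ & $\Phi_3\Phi_6^2$ & $[-\omega,1]$ & $\alpha\lambda_3$ & 504\\
$6b$ & $\Phi_2^2\Phi_3\Phi_6$ & $[\omega,-\omega]$ & $\lambda_3^2$ & 2016\\
$6c$ & $\Phi_1^2\Phi_6^2$ & $[1,-\omega]$ & $\alpha\lambda_3$ & 0\\
$7$ & $\Phi_7$ & a 7-cycle of the units & $\nu$ & 1728\\
$8a$ & $\Phi_2^2\Phi_8$ & $[\sqrt{-2},1+i]$ & $\lambda_4\lambda_8$ & 1512\\
$8b$ & $\Phi_4\Phi_8$ & $[1+i,\sqrt{-2}]$ & $\lambda_4\lambda_8$ & 1512\\
$12a$ & $\Phi_3\Phi_{12}$ & $[\omega,i]$ & $\lambda_3\lambda_4$ & 3024\\
$12b$ & $\Phi_2^2\Phi_{12}$ & $[i,\omega]$ & $\lambda_3\lambda_4$ & 0\\ \hline
\end{tabular}
\caption{The rational types and their global factors. The last column is derived in section 5.}
\label{types}
\end{table}

The \emph{mass} of a type $X$ is the following sum over the classes of maximal orders:
\[
m(X)=\sum_M\frac{\#\{\gamma\in\Aut M\mbox{ of type }X\}}{|\Aut M|}.
\]
For $r=3,4,8$ let $\chi_r$ be the character of $K(\sqrt{-r})/K$. We regard $\psi$ as a character of $K(\zeta_7)/K$, an extension of degree $6$ by (A). We put
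\[
\alpha=\frac{|\zeta_K(-1)|}{2^n},\quad \beta=\frac{|L_K(-2,\chi_3)|}{2^n},\quad \lambda_r=\frac{L_K(0,\chi_r)}{2^n},\quad \nu=\frac{|L_K(0,\psi)|^2}{4^n}.
\]
At a finite place $v$, let $e$ be the ramification index over $\Q$. We write $\chi_r=1,-1,0$ according as $v$ is split, inert or ramified in $K(\sqrt{-r})$. The conductor $c_r$ is defined by requiring that $r/\pi^{2c_r}$ generate the local discriminant of this extension. Finally we set
\[
T(c,\chi)=1+(q-\chi)\frac{q^c-1}{q-1},\qquad T_r=T(c_r,\chi_r),\qquad T_r'=T(c_r-1,\chi_r),\qquad \tau_r=1-\chi_r .
\]

Our main result is that \emph{for every totally real field satisfying (A) the masses are}
\begin{eqnarray}
m(1)&=&\alpha\,|\zeta_K(-5)|/2^n, \label{m1}\\
m(3a)&=&\alpha\beta\prod_{v|3,\ e=2}(q^5-\chi_3q^2+1), \label{m3}\\
m(7)&=&\nu\prod_{v|7,\ e=2}(q+1), \label{m7}\\
m(6b)&=&\lambda_3^2\Big(\prod_{v|2}T(e,\chi_3)+2^n\Big)\Big(\prod_{v|3}T_3^2+\prod_{v|3}(e-1)q^2\Big), \label{m6}
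\end{eqnarray}
\emph{and, for the other ten types, with the entries of Tables \ref{types} and \ref{local},}
\begin{equation}
m(X)=\Gamma_X\Big(\prod_{v|6}S_v^++(-1)^n\prod_{v|6}S_v^-\Big). \label{mX}
\end{equation}
Equation (\ref{m1}) is the known mass formula \cite{GrZ,Mot}. We prove the rest.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|}\hline
$X$ & $S_v^+$ for $v|2$ & $S_v^-$ for $v|2$ & $S_v^+$ for $v|3$ & $S_v^-$ for $v|3$\\ \hline
$2$ & $1+(q^4-1)(q+(e-1)q^6)$ & $q^{4e}$ & $1$ & $1$\\
$3b$ & $1$ & $1$ & $q^{2e}T_3$ & $q^{2e}T_3-(q^{2e}-1)\tau_3$\\
$4a,4b$ & $q^{2e}T_4$ & $q^{2e}T_4-(q^{2e}-1)\tau_4$ & $1$ & $1$\\
$6a$ & $q^{2e}$ & $q^{2e}-(q^2-1)\tau_3$ & $T_3$ & $T_3$\\
$6c$ & $1$ & $1$ & $T_3$ & $T_3$\\
$8a,8b$; $e=1$ & $1$ & $0$ & $1$ & $1$\\
$8a,8b$; $e=2$ & $q^2T_4'T_8'+(q+1)\tau_4\tau_8$ & $q^2T_4'T_8'$ & $1$ & $1$\\
$12a$ & $(\chi_3q)^eT_4+(q+1)\tau_3\tau_4$ & $(\chi_3q)^eT_4$ & $T_3$ & $T_3$\\
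$12b$ & $T_4$ & $T_4$ & $T_3$ & $T_3$\\ \hline
\end{tabular}
\caption{The local factors}
\label{local}
\end{table}

Let $Z$ be the centralizer of $\gamma$, which is connected. Choose a product measure on its adelic group, with volume $1$ at the real places. The maximal orders form one adelic orbit, so counting the pairs $(M,\gamma)$ by the class of $\gamma$ in $G(K)$ gives
\begin{equation}
m(X)=\sum_\gamma\vol\big(Z(K)\backslash Z(\mathbb{A})\big)\prod_vO_v(\gamma),\qquad O_v(\gamma)=\sum_M\frac1{\vol\Aut(M,\gamma)}. \label{unf}
\end{equation}
The last sum runs over the $Z(F)$-orbits of local maximal orders fixed by $\gamma$.

We choose the measures so that the volume in (\ref{unf}) is $\Gamma_X$ times the Tamagawa number $\mathrm{Tam}(Z)$. For the type $7$ this holds if the integral points of the connected N\'eron model have volume $1$ \cite{Mot}. For a type $[a,b]$, the group $Z$ has a double cover by the product of the centralizers of $a$ and $b$ in $B^1$. Each factor is $B^1$ or the norm one group $L^1$ of $L=K(\sqrt{-r})$. On $B^1$ we use the measure of section 2. The maximal compact subgroup of $L^1(F)$ is given volume $2$ at a ramified place and $1$ elsewhere. By Eichler's mass formula and the class number formula, the adelic quotients of these factors have volumes $\alpha$ and $\lambda_r$ times their Tamagawa numbers. On $Z$ we use the invariant form which pulls back to twice the product form. Tamagawa measures correspond under isogenies, so this gives the factors $\Gamma_X$ of Table \ref{types}. For $Z=H$ it is the measure of section 2.

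We now apply Kottwitz's theorems \cite{Kot} to the simply connected group $G$. Let $A$ be the finite group of Galois coinvariants of $\pi_1(Z)$. Relative to a fixed global element, every local class of type $X$ has an invariant in $A$. An adelic class is global exactly when these invariants add up to zero, and it then comes from $|A|/\mathrm{Tam}(Z)$ global classes. Therefore
\begin{equation}
m(X)=\Gamma_X\sum_{\kappa\in\hat A}\ \prod_v\ \sum_{\gamma_v}\kappa(\gamma_v)O_v(\gamma_v), \label{kap}
\end{equation}
where $v$ runs over the finite places. There is only one class at each real place.

For the type $7$ the Galois group acts through a Coxeter element, and $A=0$ because $\Phi_6(1)=1$. For a type $[a,b]$ the algebra $B$ is determined by $\gamma$. It is the fixed algebra of the involution in $\langle\gamma\rangle$, or of $\gamma$ itself for $3b$. The map $A\to\pi_1(H)=\Z/2$ records its sign $\epsilon$. This map is bijective for the ten types in (\ref{mX}), as one sees in three cases. For $Z=H$ it is the identity. When $Z$ is a form of $U(2)$, the Galois group acts on $\pi_1(Z)=\Z$ by a sign. When $Z$ is a torus, it acts on $\pi_1(Z)=\Z^2+\Z(\frac12,\frac12)$ by two independent signs, since $\sqrt2,\sqrt3\notin K$.

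A global $B$ is definite at the $n$ real places, so its signs at the finite places have product $(-1)^n$. Thus (\ref{kap}) takes the shape (\ref{mX}), with products over all finite $v$ and
\[
S_v^+=\sum_{\gamma_v}O_v(\gamma_v),\qquad S_v^-=\sum_{\gamma_v}\epsilon(\gamma_v)O_v(\gamma_v).
\]

\section{Local Factors of the 14 Types}

Let $f$ be an integral monic quadratic polynomial with distinct roots. Suppose that $\oo[x]/(f)$ has conductor $\pi^c$ in the algebra $L=F[x]/(f)$, whose splitting symbol is $\chi$. We write $T=T(c,\chi)$, $T'=T(c-1,\chi)$, $\tau=1-\chi$ and $\rho=q^{c-1}(q-\chi)$. For $c\geq1$,
\begin{equation}
T=T'+\rho,\qquad \rho=(q-1)T'+\tau,\qquad q\rho=(q-1)T+\tau . \label{id}
\end{equation}
The elements of $B$ with polynomial $f$ carry the quotient measure $\mu_f$ of $B^1$ by $L^1$. Consider a type $[a,b]$ in which $a$ and $b$ have the polynomials $f$ and $g$. By (\ref{stab}), the class of $\Lambda$ contributes
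\begin{equation}
w(\Lambda)\cdot(\mu_f\times\mu_g)\{(a,b):\ a\Lambda a^{-1}=\Lambda,\ b\in V_\Lambda\varphi(a)\} \label{con}
\end{equation}
to $S_v^+$, and $\epsilon$ times this to $S_v^-$. A scalar $a$ or $b$ carries the unit point mass.

The elements $x\in\Lambda_0$ with polynomial $f$ for which $F[x]\cap\Lambda_0$ has conductor $\pi^j$ form one $GL_2(\oo)$-orbit. Its measure is the index of the unit group of this quadratic order in that of the maximal one. This is $1$ for $j=0$ and $q^{j-1}(q-\chi)$ for $1\leq j\leq c$. The orbit $j=c$ consists of the matrices which are not scalar modulo $\pi$, and $(t,N)$ is smooth there. Counting them modulo $\pi$ shows that $\mu_f$ is $\rho/(1-q^{-2})$ times the fibre measure. The same holds for $\epsilon=-1$, since both measures come from invariant differential forms. We obtain
\begin{equation}
\mu_f(\Lambda_0)=T,\qquad \mu_f(\Lambda_1^\epsilon)=\frac{U^\epsilon}{q+\epsilon},\qquad U^+=2T-\tau,\quad U^-=\tau . \label{mu1}
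\end{equation}
For $\Lambda_1^+$ one counts the lines fixed modulo $\pi$. This gives $1+\chi$ if $c=0$ and $(q+1)T'+\rho$ otherwise. For $\Lambda_1^-$ one uses $\vol B^1=1/(q-1)$ and the fact that there are two $B^1$-orbits when $L$ is a field. We write $U'^\epsilon$ when $T$ is replaced by $T'$.

Suppose next that $f$ has trace divisible by $\pi^k$ and norm of valuation $k$. The ideal $J$ of $\Lambda_k^\eta$ consists of the $x+y\varpi$ with $x\in\pi^kO_\eta$. Such an element has trace $t(x)$ and norm $N(x)-\pi^kN(y)$. The fibre measure of $J$ is therefore $q^{-k-1}(q-\eta)$, and
\begin{equation}
\mu_f(J)=\frac{\rho\,q^{1-k}}{q+\eta}. \label{mu2}
\end{equation}

Many factors can be read off at once. If a power of $\gamma$ is $[1,b']$ with $N(b'-1)$ a unit, then (\ref{stab}) forces $\Lambda=\Lambda_0$. Both $S_v^\pm$ then equal the product of the numbers $T$ for $a$ and $b$, a scalar counting as $1$. This covers all even orders at $v\nmid2$, the type $3b$ at $v\nmid3$, and the types $6c$ and $12b$ everywhere. In particular $S_v^\pm=1$ for $v\nmid6$. We turn to the remaining entries.

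\subsection{The types $3b$, $4a$ and $4b$}

Take $\gamma=[1,b]$, with $b=\omega$ and $v|3$, or with $b=i$ and $v|2$. The condition (\ref{stab}) says that $z=b-1$ lies in $J$. The trace and the norm of $z$ have valuation $e$, so $k\leq e$.

The order $\Lambda_0$ contributes $T$. For $\Lambda_1^\epsilon$ the condition is just $z\in\Lambda_1^\epsilon$, because $\Lambda_1^\epsilon/J$ has no nonzero nilpotents. By (\ref{mu1}) this order contributes $\frac12(q^2-1)U^\epsilon$. If $e=2$, each $\Lambda_2^\eta$ contributes $\frac12(q^4-q^2)\rho$ by (\ref{mu2}). For $\Pi^\epsilon$ the condition is $z/\pi\in\Lambda_1^\epsilon$ by (\ref{JP}), and the contribution is $\frac12(q^4-q^2)U'^\epsilon$. By (\ref{id}) the total is $q^{2e}T$, and the part with $\epsilon=-1$ is $\frac12(q^{2e}-1)\tau$. These give the entries for $3b$ and $4b$.

For $\gamma=[a,1]$ with $a^2=-1$, the condition is $a\in\Lambda$ and $a^{-1}\equiv a\theta a^{-1}\theta^{-1}\pmod J$. The congruence means $\theta a^{-1}\theta^{-1}\equiv-1$, that is $a\equiv1$. So $4a$ has the same factors as $4b$.

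\subsection{The types $6a$ and $12a$}

Let $v|2$ and $\eta=\chi_3$. A power of $\gamma$ is $[\omega,1]$, so $\Lambda$ contains $\oo[\omega]\cong O_\eta$. It is therefore $\Lambda_0$ or $\Lambda_k^\eta$. In the latter order the polynomial $f$ of $a=\pm\omega$ has two simple roots modulo $J$, so its fibre has measure $2q^{-k}$. It follows that $\mu_f(\Lambda_k^\eta)=\vol\Aut\Lambda_k^\eta$. Moreover $\varphi(a)\equiv a^2/\bar a=a^3\pmod J$.

For $6a$ the condition is $1\equiv-1\pmod J$, that is $k\leq e$. The contributions are $1$ for $k=0$ and $q^{2k}-q^{2k-2}$ for $1\leq k\leq e$, with the sign $\eta^k$. This gives the entries for $6a$.

For $12a$ the condition is $i-1\in J$, so again $k\leq e$. By (\ref{mu1}) and (\ref{mu2}), applied to $i-1$, the contributions for $k=0,1,2$ are
\[
T_4,\qquad (q-\eta)U^\eta,\qquad (q-\eta)q\rho ,
\]
where the last occurs only if $e=2$. Their signed sum is $(\eta q)^eT_4$. For $e=1$ this follows from $T_4=U^\pm=1$, and for $e=2$ from (\ref{id}). The part with $\epsilon=-1$ is $\frac12(q+1)\tau_3\tau_4$, as the table requires.

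\subsection{The types $8a$ and $8b$}

Let $v|2$. The square of $\gamma$ is $[1,-i]$ or $[-i,1]$, so $1+i\in J$ and $k\leq e$.

Consider first $\Lambda=\Lambda_e^\eta$. Here $1+i$ generates $J$, and since $ba^{-1}$ is a unit, both $a$ and $b$ generate $J$. The generators $x+y\varpi$ of norm $2$ fall into $q^{e-1}(q-\eta)$ cosets of $V_\Lambda$, distinguished by $y$ modulo $\pi^e$. Conjugation by $O_\eta^\times$ permutes these cosets transitively, so they have equal measure. For each $a$, the condition (\ref{stab}) confines $b$ to one coset. By (\ref{mu2}) the contribution is
\[
\frac{w(\Lambda)\,\mu_f(J)\,\mu_g(J)}{q^{e-1}(q-\eta)}=\tfrac12\rho_4\rho_8 .
\]
If $e=1$, then $\rho_4=\rho_8=1$, and $a$ cannot normalize $\Lambda_0$ because $\ord N(a)$ is odd. Thus $S_v^+=1$ and $S_v^-=0$.

Now let $e=2$. For the other orders, $a'=a/\pi$ and $b'=b/\pi$ must be units of $\Lambda_0$ or of $\Lambda_1^\epsilon$. The order $\Lambda_0$ contributes $T_4'T_8'$. In $\Lambda_1^\epsilon/J$ both elements reduce to the scalar square root of $2/\pi^2$. Hence (\ref{stab}) holds automatically, and the contribution is $\frac12(q-\epsilon)U_4'^\epsilon U_8'^\epsilon$. For $\Pi^\epsilon$ we have $a'\in\Pi^\epsilon$ and $\theta=\pi^{-1}$, so the condition is $b'-a'\in\pi\Pi^\epsilon$. It would make the traces $0$ and $2/\pi$ congruent modulo $\pi^2$, so this order contributes nothing. Altogether
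\[
S_v^\pm=T_4'T_8'+\tfrac12(q-1)(2T_4'-\tau_4)(2T_8'-\tau_8)\pm\tfrac12(q+1)\tau_4\tau_8+\rho_4\rho_8 .
\]
Substituting $\rho=(q-1)T'+\tau$ gives the entries of the table.

\subsection{The involutions}

Let $v|2$. We must add up $w(\Lambda)$ over the Gorenstein orders with $2\in J$. Write $t(\Lambda)=\pi^j\oo$, so that $j\leq e$. Pairing $2\theta$ with $\Lambda^\sharp=\bar\theta\Lambda$ shows that $2\in J$ is equivalent to $k\leq e+j$. For $e=1$ the orders are $\Lambda_0$, $\Lambda_1^\epsilon$ and $\Pi^\epsilon$. The last two together contribute $\frac12(q^4-1)(q+\epsilon)$, which gives the table.

For $e=2$ we must add $\Lambda_2^\pm$ and some orders with $k=3,4$. Quaternion orders correspond to the ternary forms
\[
Q=a_1x_1^2+a_2x_2^2+a_3x_3^2+u_1x_2x_3+u_2x_1x_3+u_3x_1x_2
\]
modulo the action $Q\to Q\circ g/\det g$ of $GL_3(\oo)$, and the stabilizer of $Q$ is $\Aut\Lambda$ \cite{GL,Voi}. The Gorenstein orders correspond to the primitive forms. The ideal $t(\Lambda)$ is generated by $2$ and the $u_i$, and the reduced discriminant by
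\[
\Delta=4a_1a_2a_3+u_1u_2u_3-a_1u_1^2-a_2u_2^2-a_3u_3^2\in\pi^{2j}\oo .
\]
The new cases are thus $(j,k)=(1,3)$ and $(2,4)$. The measure $dQ/|\Delta|^2$ is invariant under $GL_3(F)$, and the forms with $k=0$ have volume $\Omega=(1-q^{-1})(1-q^{-3})$. So the sum of $1/\vol\Aut\Lambda$ over a family with given $k$ is $q^{2k}/\Omega$ times the volume of its forms.

In the case $(1,3)$ the $u_i$ fill a set of volume $q^{-3}(1-q^{-3})$. If $\ord u_i=1$, then $\Delta/\pi^2$ is affine in $a_i$ with unit slope. Hence $\ord\Delta=3$ has probability $q^{-1}(1-q^{-1})$, of which the imprimitive forms take $q^{-3}(1-q^{-1})$. The sum is $q^2-1$. In the case $(2,4)$ the $u_i$ are divisible by $2$, and the symmetric matrix of $Q$ is invertible modulo $\pi$. These forms have volume $q^{-6}\Omega$, and the sum is $q^2$. With (\ref{V}) and (\ref{Lk}) we get
\[
S_v^+=1+(1-q^{-2})\big[q^3+q^4(q+q^2)+q^6(q^2-1)+q^{10}\big]=1+(q^4-1)(q+q^6).
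\]

In the division algebra $\vol(B^\times/F^\times)=2/(q-1)$, so we can count the orders themselves. Let $\mathfrak P$ be the maximal ideal of $\Lambda_1^-=O_-\oplus O_-\varpi$. An order with $j\geq1$ lies in $\Pi^-=\oo+\mathfrak P$. If its intersection with $\mathfrak P$ maps onto $\mathfrak P/\mathfrak P^2$, it is all of $\Pi^-$. Otherwise it lies in one of the $q+1$ orders $\oo+\oo y\varpi+\mathfrak P^2$ with $y\in O_-^\times$. These are the orders of the case $(1,3)$. In each of them the elements with trace in $2\oo$ form the Gorenstein order $\oo+\pi^2O_-+(\oo y+\pi O_-)\varpi$, of index $q$. So the case $(2,4)$ also has $q+1$ orders. Therefore
\[
S_v^+-S_v^-=(q-1)(1-q^{-2})\big[q^2+q^4+(q+1)(q^6+q^8)\big],
\]
which gives $S_v^-=q^8$. This completes Table \ref{local} and the proof of (\ref{mX}).

\subsection{The type $6b$ and its three quaternion subalgebras}

The fixed algebra of $\gamma$ is $L=F[\sqrt{-3}]$. Adjoining to it the kernel of $\Phi_3(\gamma)$, $\Phi_2(\gamma)$ or $\Phi_6(\gamma)$ gives quaternion algebras $B_1,B_2,B_3$. They are the fixed algebras of the three involutions of the torus $Z$. The product of the first two kernels is the third, so $\epsilon_1\epsilon_2\epsilon_3$ is the Hilbert symbol $(-3,-1)_v$. This symbol is $1$ when $L$ is unramified. The Galois group of $K$ acts on $\pi_1(Z)$ by $\pm1$. Hence $A=(\Z/2)^2$, and its three nontrivial characters record the $\epsilon_i$. Let $S_v^0$ be the sum of the $O_v$, and $S_v^i$ the sum weighted by $\epsilon_i$. Then (\ref{kap}) reads
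\begin{equation}
m(6b)=\lambda_3^2\Big(\prod_vS_v^0+(-1)^n\sum_{i=1}^3\prod_vS_v^i\Big). \label{6b}
\end{equation}

For $v\nmid2$ we use $B=B_1$ and write $\gamma=[a,-b]$, with $a$ and $b$ of order $3$. Only $\Lambda_0$ occurs, and we take $\theta=\ell^2=1$. Thus $S_v^0=S_v^1=T_3^2$. The kernel of $\gamma+1$ consists of the $y\ell$ with $by=ya$, so $\epsilon_2=(-3,N(y))_v$ for any invertible such $y$. If $L$ is ramified, conjugating $b$ by a suitable element of $GL_2(\oo)$ reverses this sign, and $S_v^2=S_v^3=0$. Otherwise $\epsilon_2=\chi_3^{j+j'}$, where $j$ and $j'$ label the orbits of $a$ and $b$ in $\Lambda_0$. Then $S_v^2=S_v^3$ equals $1$ for $v\nmid3$, and $(1+\chi_3(q-\chi_3))^2=q^2$ for $v|3$ with $e=2$.

For $v|2$ we use $B=B_2$. The torus is unramified, and either choice of $B$ gives its maximal compact subgroup volume $1$. Now $\gamma=[a,b]$ with $a^2=-3$ and $b^2-3b+3=0$. Since $\gamma^2$ has type $3b$, only $\Lambda_0$ occurs. The conductors of $a$ and $b$ are $e$ and $0$, so $S_v^0=S_v^2=T(e,\chi_3)$. The preceding argument, applied to the fixed space of $\gamma^3$, gives $\epsilon_1=\chi_3^j$. Hence
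\[
S_v^1=S_v^3=1+\sum_{j=1}^e\chi_3^jq^{j-1}(q-\chi_3)=(\chi_3q)^e .
\]
Here $\chi_3=1$ exactly when $q$ is an even power of $2$, so $\prod_{v|2}(\chi_3q)^e=(-2)^n$. Also $n$ is even if $e=2$ for all $v|3$. With these remarks (\ref{6b}) factors as (\ref{m6}).

\subsection{Zorn's automorphisms of order $3$}

We first note that \emph{an integral octonion $x$ lies in $M$ if $xy-yx\in M$ for all $y\in M$}. To see this, write $x=s+rx'$ with $r,s\in F$ and with $x'\in M$ not scalar modulo $\pi$. Only the scalars commute with all of $M/\pi M$, so $r\in\oo$. Then $s$ is integral as well.

An element $\gamma$ of type $3a$ acts on the complement of its fixed algebra as multiplication by a cube root of unity $x$ in that algebra. It is conjugation by $\bar x$, and $(\gamma-\gamma^{-1})y=xy-yx$. Thus $\gamma$ preserves $M$ exactly when $x\in M$. We are therefore counting the points of $M$ on the 6-dimensional quadric $Y$ given by $t(x)=-1$, $N(x)=1$, as is done over $\Q$ in \cite{GG}.

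The group $G$ is transitive on the local and the global points of $Y$ \cite{SV}. Both $G$ and the stabilizer $SU(3)$ have Tamagawa number $1$. By the Siegel--Weil argument, $m(3a)/m(1)$ is the Tamagawa volume of the integral adelic points of $Y$.

When $c_3=0$, the quadric is smooth modulo $\pi$ and has the local density $(1-q^{-6})/(1-\chi_3q^{-3})$. When $c_3=1$, that is for $v|3$ with $e=2$, the points which are not scalar modulo $\pi$ have density $1-q^{-6}$. The others are the $1+\pi x'$ with $x'$ of conductor $0$, and they have $q^{-5}$ times the smooth density. The total is the smooth density multiplied by $q^{-5}(q^5-\chi_3q^2+1)$. Let $D_K$ be the discriminant of $K$, let $\mathfrak f=\prod_v q^{c_3}$, and let $P$ be the product in (\ref{m3}). With an absolute constant $C_0$ from the real places,
\[
\frac{m(3a)}{m(1)}=C_0^n\,D_K^{-3}\,\mathfrak f^{-5}\,\frac{L_K(3,\chi_3)}{\zeta_K(6)}\,P=C_1^n\left|\frac{L_K(-2,\chi_3)}{\zeta_K(-5)}\right|P .
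\]
The second equality follows from the functional equations, because the conductor of $\chi_3$ has norm $3^n/\mathfrak f^2$. The constant $C_1$ is again absolute. Over $\Q$ every $M$ is an $E_8$ lattice and has $56$ points on $Y$, while the ratio of the $L$-values is $\frac29\cdot252=56$. So $C_1=1$, and (\ref{m3}) follows.

\subsection{The automorphisms of order $7$}

We use the following consequence of Steinberg's theory of regular elements \cite{St}. Let $\mathcal G$ be a simply connected semisimple group over $\oo$. Consider its elements which have given invariants and are regular modulo $\pi$. Assume that the residue characteristic is very good or that the reduction is semisimple. These elements then form a smooth homogeneous space with a smooth commutative stabilizer $\mathcal Z$. By Lang's theorem and Hensel's lemma, the number of $\mathcal G(\oo)$-orbits is the index in $\mathcal Z(\oo)$ of the points of the identity component $\mathcal Z^0$. Their total contribution to $\sum O_v$ is therefore $1/\vol\mathcal Z^0(\oo)$. For $v\nmid7$ the reduction of $\gamma$ is always regular semisimple, $\mathcal Z$ is a torus, and the local factor is $1$.

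Let $v|7$, and let $L$ be the fixed algebra of $\gamma$. On $L^\perp$ the operator $\gamma+\gamma^2+\gamma^4$ is multiplication by an $x\in L$ with $x^2+x+2=0$. Thus
\begin{equation}
\sum_{j=1}^6\Big(\frac j7\Big)\gamma^j(y)=xy-yx . \label{gauss}
\end{equation}
By the remark of the previous subsection, every $M$ fixed by $\gamma$ contains $x$. Modulo $7$ the polynomial $\sum(\frac j7)X^j$ vanishes to order exactly $3$ at $X=1$. In characteristic $7$ a regular unipotent element of $G_2$ has one Jordan block of size $7$, and the other unipotent elements have blocks of size at most $3$ \cite{Law}. So (\ref{gauss}) shows that $\gamma$ is regular modulo $\pi$ exactly when $x$ is not scalar modulo $\pi$.

On $L^\perp$ we may write $\oo[\gamma]=\oo[s]$ with $s^6=-7$. The Lie algebra of $Z$ consists of the skew elements of $F[s]$ with zero trace over $L$, so it is $Fs+Fs^5$. The torus is tamely ramified. The Lie algebra of its N\'eron model therefore consists of the elements with integral eigenvalues \cite{Ed}, and equals
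\begin{equation}
\oo s+\oo\,\pi^{1-e}s^5 . \label{ner}
\end{equation}
The connected N\'eron model and the groups $\mathcal Z^0$ below have unipotent reductions with $q^2$ points. Hence $1/\vol\mathcal Z^0(\oo)$ is the index of the Lie algebra of $\mathcal Z$ in (\ref{ner}).

Suppose that $\gamma$ is regular modulo $\pi$. The imaginary part of $M$ is then a cyclic $\oo[\gamma]$-module, and its endomorphisms which vanish on the fixed line form $s\,\oo[s]$. So the Lie algebra of $\mathcal Z$ is $\oo s+\oo s^5$, and the contribution is $q^{e-1}$.

Suppose that $x$ is scalar modulo $\pi$. This is possible only for $e=2$. It means that $M\cap L$ is the full ring of integers $O_L$, which is unramified. Such pairs $(M,x)$ form one orbit, whose stabilizer is an unramified form $\mathcal G$ of $SL_3$ over $\oo$. The ring $O_L[\gamma]$ is the maximal order of $F[s]$, and $M\cap L^\perp$ is free of rank one over it. Hence $\gamma$ is regular in $\mathcal G$ modulo $\pi$, the Lie algebra of its centralizer is (\ref{ner}), and the contribution is $1$.

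The local factor is thus $1$ for $e=1$ and $q+1$ for $e=2$. This proves (\ref{m7}).

\section{The Class Number and the Groups $\Aut M$}

Under (A) and (B), every automorphism of a maximal order has one of the $14$ types. Averaging over each group $\Aut M$, we conclude that
\begin{equation}
h(K)=\sum_Xm(X),\qquad \sum_M\dim W^{\Aut M}=\sum_Xm(X)\,\mathrm{tr}(X|W), \label{h}
\end{equation}
with the masses (\ref{m1})--(\ref{mX}). Here $W$ is any representation of the compact group $G(K\otimes\mathbb R)$. The second formula gives the dimension of the space of algebraic modular forms of level one and weight $W$.

For $K=\Q$ we have $\alpha=\frac1{24}$, $\beta=\frac19$, $(\lambda_3,\lambda_4,\lambda_8)=(\frac16,\frac14,\frac12)$ and $\nu=\frac17$. The numbers $12096\,m(X)$ form the last column of Table \ref{types}, and they add up to $12096$. So there is one class, and its group has order $12096$. A nontrivial element acting trivially modulo $2$ would be an involution, by Minkowski's lemma. Its definite algebra $B$ would be split at every prime, which is impossible. Reduction modulo $2$ therefore identifies the group with $G_2(2)$, and we recover the main result of \cite{KKK}.

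The twelve types of $G_2(2)$ occur over every $K$, by extension of scalars. The other two, $6c$ and $12b$, have $S_v^+=S_v^->0$. Hence under (A) and (B) \emph{the maximal orders have automorphisms of a type foreign to $G_2(2)$ if and only if $n$ is even}.

The field $\Q(\sqrt5)$ satisfies (A) and provides an independent check. The extension of Coxeter's order has the group $G_2(2)$, and the double of the icosian ring has the group of order $7200$ formed by the $[a,b]$ with unit icosians $a,b$. Both are maximal finite subgroups of $G_2$ \cite{CW}, and they exhaust the mass $m(1)=67/302400$. We do not claim this example as new. Our formulas give
\[
m(2)=\frac{1277}{14400}=\frac{315}{12096}+\frac{451}{7200},\qquad m(3b)=\frac{82}{720}=\frac{672}{12096}+\frac{420}{7200},
\]
and $451$ and $420$ are indeed the numbers of such elements in the second group.

For a real quadratic field satisfying (A) and (B), the $L$-functions factor over $\Q$. In the notation of the introduction,
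\[
\alpha=\frac z4,\quad\beta=\frac{|L(-2,\chi_{-3D})|}{18},\quad\lambda_3=\frac{h_3}{12},\quad\lambda_4=\frac{h_1}8,\quad\lambda_8=\frac{h_2}4,\quad\nu=\frac{|L(0,\psi\chi_D)|^2}{28}.
\]
For $D$ prime to $42$, equation (\ref{h}) becomes (\ref{quad}). Table \ref{ex} gives three examples, in two of which $2$ ramifies. At that prime $(\chi_4,c_4,\chi_8,c_8)$ is $(1,2,0,1)$ for $D=28$ and $(0,1,0,2)$ for $D=40$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$D$ & $\zeta_K(-1)$ & $\zeta_K(-5)$ & $|L(-2,\chi_{-3D})|$ & $h_1,h_2,h_3$ & $\nu$ & $h(K)$\\ \hline
17 & $1/3$ & $5791/63$ & 268 & $4,4,2$ & $1/7$ & 18\\
28 & $2/3$ & $88922/63$ & 1052 & $1,4,4$ & $1/7$ & 123\\
40 & $7/6$ & $1264807/126$ & 2540 & $2,2,4$ & $1$ & 914\\ \hline
\end{tabular}
\caption{Class numbers of the octonions over three real quadratic fields}
\label{ex}
\end{table}

Finally let $D\to\infty$. The functional equations give $m(1)\asymp D^7$ and $m(3a)\asymp D^4$, while every other mass is $O(D^3)$. The groups $\Aut M$ have a faithful rational character of degree $7$, so their orders are bounded by Schur's theorem \cite{Ser}. Hence only $O(D^3)$ classes have an automorphism of a type other than $1$ and $3a$. The type $3a$ has trace $-2$. A group of order $g$ with only these two types therefore satisfies $7-2(g-1)\geq0$, which forces $g=1$ or $3$. If $N_g$ is the number of classes with a group of order $g$, we obtain
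\begin{equation}
N_1=m(1)-\tfrac12m(3a)+O(D^3),\qquad N_3=\tfrac32m(3a)+O(D^3),\qquad h(K)-N_1-N_3=O(D^3).
\end{equation}

\section{Conclusion}

We have written every local maximal order of the octonions as the double of a Gorenstein quaternion order, and used this to evaluate the masses of the $14$ rational types of automorphisms. Their sum is the class number of the definite octonions for all totally real fields satisfying (A) and (B). The group $G_2(2)$ of the octonionic $E_7$ roots is the case $K=\Q$. Over a large real quadratic field almost every maximal order has no nontrivial automorphism, and almost all the others have only the group of order $3$ generated by a Zorn automorphism.

The formula does not cover the six quadratic fields listed in the introduction, nor ramification indices above $2$ at the primes $2$, $3$ and $7$. The masses also do not determine the individual groups $\Aut M$. Since the description (\ref{M}) and the stabilizer (\ref{stab}) hold over every $p$-adic field, they remain available for these further cases.

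\end{document}
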